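# A short proof of the Chen–Sun theorem on tangent cones of Hermitian–Yang–Mills connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun identified the tangent cone of an admissible Hermitian–Yang–Mills connection at a homogeneous isolated singularity in terms of a Harder–Narasimhan–Seshadri filtration. We give a short proof of their theorem. One inequality in the determinant line shows that the Plücker sections of the filtration vanish to order zero. Their rescaled limits are therefore parallel, and they split the tangent cone into the required summands. We also recover the description of the bubbling set and its multiplicities.

## 1. Statement and previous work

Let $n\ge3$ and $X=\mathbb P^{n-1}$. Let $\pi:\mathbb C^n\setminus0\to X$ be the projection and $\psi:\mathbb C^n\setminus 0\to\mathbb C^n$ the inclusion. Write $B_\rho=\{|z|<\rho\}$, $B=B_1$ and $B^*=B\setminus0$. Fix a smooth Kähler form $\omega=\omega_0+O(|z|^2)$ on $B$, where $\omega_0=\sqrt{-1}\,\partial\bar\partial|z|^2$.

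A Hermitian holomorphic bundle on $B^*$ is *admissible* if its curvature satisfies $|F|\in L^2_{\rm loc}(B)$ and $\sqrt{-1}\Lambda_\omega F$ is a constant multiple of the identity. Let $E$ be a holomorphic vector bundle of rank $r$ on $X$. Let $A$ be an admissible Hermitian–Yang–Mills connection on $(\psi_*\pi^*E)|_B$, that is, the Chern connection of an admissible metric $H$ on
$$V=\pi^*E|_{B^*}.$$

A *tangent cone* $(A_\infty,\Sigma,\nu)$ of $A$ is a limit of the pull-backs $A_i=\lambda_i^*A$ under dilations $z\mapsto\lambda_iz$ with $\lambda_i\to0$. Here $A_\infty$ is the limit connection, $\Sigma\subset\mathbb C^n\setminus0$ is the bubbling set, and $\nu$ is the weak limit of the measures $|F_{A_i}|^2\,d\mathrm{vol}$. The connection $A_\infty$ defines a reflexive sheaf $\mathcal E_\infty$ on $\mathbb C^n$.

Normalize slopes by $\mu(\mathcal O(1))=1$. Fix any Harder–Narasimhan–Seshadri filtration
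$$0=E_0\subset E_1\subset\dots\subset E_\ell=E.$$
The quotients $G_p=E_p/E_{p-1}$ are torsion-free and stable, with slopes $\mu_1\ge\dots\ge\mu_\ell$. Put $r_p=\operatorname{rk}E_p$ and $\mathrm{Gr}=\bigoplus G_p$. Let $\operatorname{Sing}\mathrm{Gr}$ be the set where $\mathrm{Gr}$ is not locally free.

If $Q$ is a reflexive sheaf on $X$ with a Hermitian–Einstein metric $h$ of $L^2$ curvature, let $C(Q)$ denote the Chern connection of $(\pi^*Q,\ |z|^{2\mu(Q)}\pi^*h)$.

**Theorem A** ([CS2, Theorem 1.2]). *For every tangent cone, $A_\infty$ is gauge equivalent to $\bigoplus_pC(G_p^{**})$. In particular, all tangent cones have the same connection, and $\mathcal E_\infty\cong\psi_*\pi^*(\mathrm{Gr}^{**})$. Moreover, $\pi^{-1}(\operatorname{Sing}\mathrm{Gr})\subset\Sigma$.*

**Theorem B** ([CS2, Theorem 1.3]). *For every tangent cone, $\Sigma=\pi^{-1}(\operatorname{Sing}\mathrm{Gr})$. The analytic multiplicity of each codimension-two component $Z$ of $\Sigma$ equals the length of $\pi^*(\mathrm{Gr}^{**}/\mathrm{Gr})$ on a transverse slice at a generic point of $Z$. In particular, $\nu$ depends only on $E$.*

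### Previous proofs

Jacob, Sá Earp and Walpuski [JSW] identified the tangent cone when $E$ is a sum of stable bundles. Chen and Sun [CS1] did so when $\mathrm{Gr}$ is reflexive. I know of two proofs of the full statement.

The first is in [CS2], and it has two hard parts.

- Vanishing orders of sections are computed by comparing $H$ with approximate solutions. For unstable $E$, these are constructed in [CS1] from the long-time theory of the Hermitian–Yang–Mills flow.
- The quotients $G_p$ are reached inductively by pointwise orthogonal projection. This requires a special three-circle theorem on domains from which scale-dependent regions of high curvature have been removed [CS2, §§2.3–2.4].

The second is in [CS4]. It covers arbitrary reflexive sheaves, which we do not treat here. It avoids comparison metrics, but uses the theory of optimal algebraic tangent cones [CS3] and compactified moduli spaces of sheaves and connections [GT, GSTW].

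### What is new

The theorems are due to Chen and Sun. The contribution here is the proof in §4, which uses none of the machinery just listed. It rests on two observations.

1. Semistability on the tangent cone gives lower bounds for vanishing orders. These bounds add up to $\deg E$, so the determinant forces all of them to be equalities. This replaces the comparison metrics.
2. Projection away from $E_{p-1}$ can be replaced by the wedge product with its Plücker section. The result is a holomorphic section of an admissible bundle on all of $B^*$, so the ordinary three-circle argument on balls applies. Nothing has to be cut out, and no induction is needed.

The semistable and unstable cases are handled together.

The ideas in §3 are known, and we prove the versions we need. The structure of cones and the three-circle argument come from [CS1], the latter following Donaldson–Sun [DS]. Applying stability to a normalized limit of maps goes back to Donaldson [D] and is used in [CS1, CS2]. Section 5 follows the Chern–Simons idea of [SW] and [CS2].

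## 2. Standard facts

The proof of Theorem A uses three results from gauge theory. They are the results on which the definitions of tangent cones and of $C(Q)$ already rest. Let $v=\sum z_j\,\partial/\partial z_j$.

**(F1) Existence of tangent cones** ([P], [N], [UY], [Ti, Theorem 4.3.3 and Lemma 5.3.1], [BS]). Every sequence $\lambda_i\to0$ has a subsequence that defines a tangent cone. We call it a *blow-up sequence*. The set $\Sigma$ is analytic, dilation invariant, and of codimension at least two.

On $U=\mathbb C^n\setminus(\Sigma\cup0)$, the limit $A_\infty$ is the Chern connection of a Hermitian holomorphic bundle $V_\infty$. There are unitary isomorphisms $u_i:\lambda_i^*V\to V_\infty$, defined on any given compact subset of $U$ for large $i$, such that $(u_i)_*A_i\to A_\infty$ in $C^\infty_{\rm loc}(U)$. The limit curvature satisfies
$$|F|\in L^2_{\rm loc}(\mathbb C^n),\qquad\Lambda_{\omega_0}F=0,\qquad\iota_{v+\bar v}F=0.\tag{1}$$

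A dilation invariant analytic set is $\mathbb C^*$-invariant. Hence $U=\pi^{-1}(X^\circ)$, where $X\setminus X^\circ$ is analytic of codimension at least two. In particular $U$ is connected.

**(F2) Boundedness** ([BS, Theorem 2]). A holomorphic section of an admissible bundle on $B^*$ has bounded norm near $0$.

**(F3) Extension** ([BS, Theorems 2 and 3, Proposition 3]). Give $X$ the Fubini–Study metric. A Hermitian–Einstein bundle on $X^\circ$ with $L^2$ curvature extends to a polystable reflexive sheaf $Q$ on $X$. The metric extends smoothly to the locally free locus of $Q$, and its Einstein constant is $\mu(Q)$ times that of $\mathcal O(1)$. If $\mu(Q)=0$, every global holomorphic section is parallel. If $Q$ is stable, the metric is unique up to a constant factor.

## 3. Rescaled limits of sections

For a section $s$, let $\|s\|_\rho^2$ be the mean of $|s|^2$ over $B_\rho$ with respect to Lebesgue measure.

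### Cones

Call a Hermitian holomorphic bundle $W$ on $U$ a *cone* if its curvature satisfies (1). Direct sums, exterior powers and parallel subbundles of cones are cones.

A holomorphic section $s$ of $W$ is *homogeneous of degree* $d\in\mathbb R$ if $\nabla_vs=d\cdot s$. The sections of degree $d$ over the sets $\pi^{-1}(O)$, for $O\subset X^\circ$ open, form a sheaf $Q_d(W)$ on $X^\circ$.

**Lemma 1.** *Let $W$ be a cone.*

*(a) The sheaf $Q_d(W)$ extends to a reflexive sheaf on $X$, denoted in the same way, which is zero or polystable of slope $d$. Evaluation identifies $\pi^*Q_d(W)|_U$ with a parallel subbundle of $W$, whose connection is $C(Q_d(W))$.*

*(b) A homogeneous section of degree $0$ on $U$ is parallel.*

*(c) Every holomorphic section $t$ on $U\cap B_R$ is a sum $\sum_{d\in\mathbb Q}t_d$, with $t_d$ homogeneous of degree $d$, and*
$$\|t\|_\rho^2=\sum_d\|t_d\|_1^2\,\rho^{2d}\qquad(0<\rho\le R).$$

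*Proof.* Since $F$ has type $(1,1)$, (1) gives $\iota_vF=\iota_{\bar v}F=0$. Parallel transport along the orbits $\zeta\mapsto e^\zeta z$ therefore defines a holomorphic action $\Pi_\zeta$ of $\mathbb C$ on $W$ that preserves the metric and the connection. So $\Pi_{2\pi\sqrt{-1}}$ is a parallel unitary automorphism, and $W$ is the orthogonal sum of its eigenbundles.

On the eigenbundle with eigenvalue $e^{-2\pi\sqrt{-1}d}$, the maps $e^{d\zeta}\Pi_\zeta$ define an action of $\mathbb C^*$. Its invariant holomorphic sections are exactly the sections of $W$ of degree $d$. Hence this eigenbundle is $\pi^*Q_d(W)$, and its metric has the form $|z|^{2d}\pi^*h$. Its curvature is
$$\pi^*\big(F_h-d\cdot F_{\mathcal O(1)}\,\mathrm{Id}\big).$$
We have $\Lambda_{\omega_0}\pi^*\alpha=|z|^{-2}\pi^*\Lambda_{FS}\alpha$ for $(1,1)$-forms $\alpha$. So (1) shows that $h$ is Hermitian–Einstein, with $L^2$ curvature and with Einstein constant $d$ times that of $\mathcal O(1)$. Now (F3) gives (a) and (b).

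For (c), write $W=\bigoplus_{0\le d<1}\pi^*Q_d(W)$ and expand each component of $t$ in a Laurent series along the punctured discs $\mathbb C^*z\cap B_R$. The terms are homogeneous. Their degrees are slopes by (a), so they are rational. Different terms are $L^2$-orthogonal on each circle $S^1z$, and $|t_d(\rho z)|=\rho^d|t_d(z)|$. ∎

We use (c) through the following consequence.

> **(∗)** If $t$ is a holomorphic section of a cone on $U\cap B_2$ with $\|t\|_1=1$, $\|t\|_2\le2^c$ and $\|t\|_{1/2}\le2^{-c}$, then $c\in\mathbb Q$ and $t$ is homogeneous of degree $c$.

Indeed,
$$\sum_d\|t_d\|_1^2\,(2^{d-c}-2^{c-d})^2=4^{-c}\|t\|_2^2-2+4^c\|t\|_{1/2}^2\le0.$$

### Order of vanishing

Let $T=(\Lambda^kV)^{\oplus N}$ for some $k$ and $N$. This bundle is admissible. Along a blow-up sequence, it converges via the $u_i$ to the cone $T_\infty=(\Lambda^kV_\infty)^{\oplus N}$. Convergence of sections always means $C^\infty_{\rm loc}$ convergence after applying $u_i$.

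Let $s$ be a holomorphic section of $T$ on $B^*$. The Bochner formula gives $\Delta_\omega|s|^2\ge-C|s|^2$. By (F2), $|s|$ is bounded near $0$, so this inequality holds weakly across $0$. The mean value inequality then gives
$$\sup_{B_{\theta\lambda}\setminus0}|s|\le C_\theta\|s\|_\lambda\qquad(0<\theta<1,\ \ 0<\lambda\le\tfrac12).\tag{2}$$

Suppose that $s_i=c_i\lambda_i^*s$ for constants $c_i$, and that $\|s_i\|_R$ is bounded. By (2) and elliptic estimates, a subsequence converges on $U\cap B_R$ to a holomorphic section $t$ of $T_\infty$. Since $\Sigma$ has measure zero, dominated convergence and Fatou's lemma give
$$\|t\|_\rho=\lim\|s_i\|_\rho\quad(\rho<R),\qquad\|t\|_R\le\liminf\|s_i\|_R.\tag{3}$$

Define
$$\operatorname{ord}s=\sup\{a:\ |s|=O(|z|^a)\text{ as }z\to0\}.$$
By (F2), $\operatorname{ord}s\in[0,\infty]$. From the definition,
$$\operatorname{ord}(s+s')\ge\min(\operatorname{ord}s,\operatorname{ord}s'),\qquad\operatorname{ord}(s\wedge s')\ge\operatorname{ord}s+\operatorname{ord}s'.\tag{4}$$

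**Lemma 2.** *Suppose $d=\operatorname{ord}s<\infty$. Every blow-up sequence has a subsequence along which $\lambda_i^*s/\|s\|_{\lambda_i}$ converges on $U$ to a homogeneous section $t$ of degree $d$, with $\|t\|_1=1$.*

*Proof.* The function $q(\lambda)=\log_2(\|s\|_\lambda/\|s\|_{\lambda/2})$ is continuous. By (2), for every $\lambda\le\frac12$,
$$d=\liminf_{j\to\infty}\frac{-\log_2\|s\|_{2^{-j}\lambda}}j=\liminf_{j\to\infty}\frac1j\sum_{k=0}^{j-1}q(2^{-k}\lambda).\tag{5}$$

For each irrational $c$ there is $\lambda_c\in(0,\frac12]$ such that
$$\lambda\le\lambda_c\ \text{ and }\ q(\lambda)\le c\quad\Longrightarrow\quad q(\lambda/2)<c.\tag{6}$$
Otherwise there would be a blow-up sequence $\lambda_i'$ with $q(2\lambda'_i)\le c\le q(\lambda'_i)$. By (3) with $R=2$, a limit of $(\lambda_i')^*s/\|s\|_{\lambda'_i}$ would contradict (∗).

If $c<d$, then (5) and (6) force $q>c$ on $(0,\lambda_c]$. If $c>d$, consider the relatively open sets
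$$I_j=\{\lambda\in[\lambda_c/2,\lambda_c]:\ q(2^{-j}\lambda)<c\}.$$
They increase with $j$ by (6), and they cover the interval by (5). By compactness, $I_j$ is the whole interval for large $j$, so $q<c$ near $0$. Thus $q(\lambda)\to d$ as $\lambda\to0$.

It follows that $s_i=\lambda_i^*s/\|s\|_{\lambda_i}$ satisfies $\|s_i\|_{2^k}\to2^{kd}$ for every $k\in\mathbb Z$. A diagonal subsequence converges on $U$. By (3) and (∗), the limit has $\|t\|_1=1$ and is homogeneous of degree $d$ on $U\cap B_2$, hence on $U$. ∎

From now on, a section on $X$ and its pull-back by $\pi$ are denoted by the same letter.

**Lemma 3.** *Let $G$ be a coherent sheaf on $X$ generated by global sections $g_1,\dots,g_N$. Let $f:\pi^*G|_{B^*}\to\Lambda^kV$ be a morphism with $d=\min_j\operatorname{ord}f(g_j)<\infty$. After passing to a subsequence of any given blow-up sequence, there are constants $c_i>0$ and a nonzero morphism*
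$$\phi:G\to Q_d(\Lambda^kV_\infty)$$
*such that $c_i\lambda_i^*f(g_j)\to\phi(g_j)$ for every $j$.*

*Proof.* Apply Lemma 2 to the section $(f(g_1),\dots,f(g_N))$ of $(\Lambda^kV)^{\oplus N}$. The limit is a nonzero tuple $(t_1,\dots,t_N)$ of sections of $Q_d(\Lambda^kV_\infty)$ on $X^\circ$. They extend to $X$ by reflexivity.

Suppose $\sum a_jg_j=0$ on an open set $O\subset X$. The functions $a_j\circ\pi$ are dilation invariant, so $\sum(a_j\circ\pi)\,\lambda_i^*f(g_j)=0$. In the limit, $\sum a_jt_j=0$ on $O\cap X^\circ$, and hence on $O$. So $g_j\mapsto t_j$ defines a morphism. ∎

## 4. Proof of Theorem A

The bundle $\pi^*\mathcal O(1)$ is canonically trivial, and $C(Q(1))=C(Q)$. We may therefore twist $E$ and assume that every $E_p$ is globally generated. Fix a blow-up sequence. Passing to subsequences does not change its tangent cone.

Outside a set of codimension two, $E_p$ is a subbundle of $E$ with $\Lambda^{r_p}E_p\cong\mathcal O(\deg E_p)$. By Hartogs' theorem, the inclusion of this line in $\Lambda^{r_p}E$ extends to the *Plücker section*
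$$\sigma_p\in H^0\big(X,(\Lambda^{r_p}E)(-\deg E_p)\big).$$
Its pull-back is a section of $\Lambda^{r_p}V$. We take $\sigma_0=1$.

The section $\sigma_\ell$ trivializes $\det V$. Applying (F2) to $\det V$ and its dual gives
$$C^{-1}\le|\sigma_\ell|\le C\quad\text{near }0.\tag{7}$$

### Step 1. A lower bound for orders

We claim that
$$\operatorname{ord}s\ge\mu_p\qquad\text{for all }s\in H^0(X,E_p).\tag{8}$$

Let $d$ be the least order of a member of a basis of $H^0(X,E_p)$. By (4) it suffices to show $d\ge\mu_p$, and we may assume $d<\infty$. Lemma 3, applied to the inclusion $\pi^*E_p\to V$, gives a nonzero morphism $E_p\to Q_d(V_\infty)$.

Let $k\le p$ be the least index such that this morphism is nonzero on $E_k$. It induces a nonzero morphism $G_k\to Q_d(V_\infty)$ between semistable sheaves. Hence $d\ge\mu_k\ge\mu_p$.

### Step 2. The determinant forces equality

We claim that, for $1\le p\le\ell$,
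$$\operatorname{ord}\sigma_p=0,\qquad\min_{s\in H^0(X,E_p)}\operatorname{ord}(\sigma_{p-1}\wedge s)=\mu_p.\tag{9}$$

Choose a point of $X$ where all the $E_p$ are subbundles. For each $p$, choose sections $s_j\in H^0(X,E_p)$, for $r_{p-1}<j\le r_p$, that give a basis of the fibre of $G_p$ at this point. Put $w_j=\mu_p$ for these $j$. By (8), $\operatorname{ord}s_j\ge w_j$.

Fix $p$ and put $a=r_{p-1}+1$. Then
$$\sigma_{p-1}\wedge s_a\wedge s_{a+1}\wedge\dots\wedge s_r=P\,\sigma_\ell,$$
where $P$ is a nonzero homogeneous polynomial of degree
$$\deg E-\deg E_{p-1}=\sum_{j\ge a}w_j.$$
By (7), $\operatorname{ord}(P\sigma_\ell)=\deg P$. So (4) gives
$$\sum_{j\ge a}w_j\ \ge\ \operatorname{ord}(\sigma_{p-1}\wedge s_a)+\sum_{j>a}w_j\ \ge\ \operatorname{ord}\sigma_{p-1}+\sum_{j\ge a}w_j.$$

Orders are nonnegative, so $\operatorname{ord}\sigma_{p-1}=0$ and $\operatorname{ord}(\sigma_{p-1}\wedge s_a)=w_a=\mu_p$. By (4) and (8), $\operatorname{ord}(\sigma_{p-1}\wedge s)\ge\mu_p$ for every $s\in H^0(X,E_p)$. Finally, $\operatorname{ord}\sigma_\ell=0$ by (7). This proves (9).

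### Step 3. The filtration converges to a parallel flag

By (9) and Lemma 2, along a subsequence the sections
$$\sigma_{p,i}=u_i(\lambda_i^*\sigma_p)/\|\sigma_p\|_{\lambda_i}$$
converge, for every $p$, to a section $\tau_p$ of $\Lambda^{r_p}V_\infty$ of degree $0$. By Lemma 1(b), $\tau_p$ is parallel. Since $\|\tau_p\|_1=1$, we have $|\tau_p|\equiv1$.

Thus, for each $z\in U$, we have $\sigma_p(\lambda_iz)\ne0$ for large $i$. Since $\pi(\lambda_iz)=\pi(z)$, the Plücker section $\sigma_p$ has no zero on $X^\circ$.

Decomposability of a multivector is a closed condition, so $\sigma_p$ and $\tau_p$ are decomposable at every point. Hence $\ker(\sigma_p\wedge\cdot\,)$ is a subbundle of $E|_{X^\circ}$ of rank $r_p$. It equals $E_p|_{X^\circ}$, because both subsheaves are saturated and they agree generically. So every $G_p$ is locally free on $X^\circ$, which means
$$\pi^{-1}(\operatorname{Sing}\mathrm{Gr})\subset\Sigma.$$

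The subbundles $W_{p,i}=u_i(\lambda_i^*\pi^*E_p)$ have Plücker vectors $\sigma_{p,i}$. They therefore converge to the subbundles $W_p=\ker(\tau_p\wedge\cdot\,)$ of $V_\infty$, which are parallel, nested and of rank $r_p$. We obtain an orthogonal sum of cones
$$V_\infty=\bigoplus_pS_p,\qquad S_p=W_p\cap W_{p-1}^\perp,\qquad\operatorname{rk}S_p=\operatorname{rk}G_p.$$

### Step 4. Identification of the summands

Wedging with $\sigma_{p-1}$ kills $E_{p-1}$, so it defines a morphism
$$f:\pi^*G_p\to\Lambda^{r_{p-1}+1}V.$$
Generate $G_p$ by the images of a basis of $H^0(X,E_p)$. By (9), Lemma 3 applies with $d=\mu_p$.

The rescaled sections in that lemma lie in the subbundles $\sigma_{p-1,i}\wedge W_{p,i}$, which converge to $\tau_{p-1}\wedge W_p$. Wedging with $\tau_{p-1}$ is a parallel isometry from $S_p$ onto this last bundle. So the limit is $\tau_{p-1}\wedge\phi_p$ for a nonzero morphism
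$$\phi_p:G_p\to Q:=Q_{\mu_p}(S_p).$$

Since $G_p$ is stable and $Q$ is semistable of the same slope, $\phi_p$ is injective. Hence $\operatorname{rk}Q\ge\operatorname{rk}G_p=\operatorname{rk}S_p$. By Lemma 1(a), $S_p=\pi^*Q$, with connection $C(Q)$.

Now $\det\phi_p$ is a nonzero morphism between line bundles of the same degree on $X$, so it is an isomorphism. Therefore $\phi_p$ is an isomorphism outside codimension two, and it induces $G_p^{**}\cong Q$.

This proves $A_\infty\cong\bigoplus_pC(G_p^{**})$. By (F3), the right side depends only on the sheaves $G_p^{**}$. The reflexive sheaves $\mathcal E_\infty$ and $\psi_*\pi^*(\mathrm{Gr}^{**})$ are isomorphic on $U$, hence on $\mathbb C^n$. ∎

## 5. Proof of Theorem B

We need two more standard facts. Write $\mathrm{ch}_2(A)=-\frac1{8\pi^2}\operatorname{tr}(F_A\wedge F_A)$.

**(F4) The blow-up cycle** ([Ti, Theorem 4.3.3]). The set $\Sigma$ is the union of its codimension-two components $Z$ and the non-removable singularities of $A_\infty$ in $\mathbb C^n\setminus0$. The analytic multiplicities are positive integers $m_Z$ such that
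$$\mathrm{ch}_2(A_\infty)-\mathrm{ch}_2(A_i)\to\sum_Zm_Z[Z],\qquad\nu=|F_{A_\infty}|^2d\mathrm{vol}+8\pi^2\sum_Zm_Z\,\mathcal H^{2n-4}|_Z$$
as currents and measures on $\mathbb C^n\setminus0$. By the monotonicity formula, $\nu$ has no atom at $0$.

**(F5) Difference classes** (see [AH]). Let $D\subset\mathbb C^2$ be a closed ball. Let $M,M'$ be bundles on $D$, and let $\alpha:M\to M'$ be an isomorphism over $\partial D$. Write $\kappa(\alpha)$ for the integral of $\mathrm{ch}_2$ of the class $[M,M',\alpha]\in K(D,\partial D)$.

- The number $\kappa(\alpha)$ is homotopy invariant, and is additive under direct sums and composition.
- By Chern–Weil theory, for any connections, $\kappa(\alpha)$ differs from $\int_D(\mathrm{ch}_2(A_M)-\mathrm{ch}_2(A_{M'}))$ by a Chern–Simons integral over $\partial D$. For fixed $A_M$, this boundary term tends to zero as $\alpha^*A_{M'}\to A_M$ in $C^1(\partial D)$.
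- The class of a locally free resolution of a coherent sheaf supported at the centre has $\kappa$ equal to the length of the sheaf. (Both numbers are additive in exact sequences, and both equal $1$ for the Koszul resolution of a point.)

We omit $\pi^*$ from the notation and identify $\lambda_i^*V$ with $E$, carrying the metric $\lambda_i^*H$. We identify $V_\infty$ with $\mathrm{Gr}^{**}$ by $\bigoplus\phi_p$.

Fix a codimension-two component $Z$ of $\Sigma$. The sheaves $E_p$ and $G_p^{**}$ are reflexive, so they are locally free outside codimension three. A generic point of $Z$ thus has a coordinate neighbourhood $D\times D'\subset\mathbb C^2\times\mathbb C^{n-2}$, a product of closed balls, on which these sheaves are locally free and $\Sigma=\{0\}\times D'$. By (F3), $A_\infty$ is smooth there.

**The analytic multiplicity.** Consider $u_i^{-1}:\mathrm{Gr}^{**}\to E$ over the boundary of a slice $D\times\{y\}$. The number $\kappa(u_i^{-1})$ does not depend on $y$. By (F5) and smooth convergence near $\partial D\times D'$,
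$$\int_{D\times\{y\}}\big(\mathrm{ch}_2(A_\infty)-\mathrm{ch}_2(A_i)\big)=\kappa(u_i^{-1})+o(1),$$
uniformly in $y$.

Test the current in (F4) against $\chi\eta$. Here $\chi$ is a cut-off function on $D$ equal to $1$ near $0$, and $\eta$ is a top-degree form of integral $1$ supported in the interior of $D'$. Replacing $\chi$ by $1$ changes the integral over $D\times D'$ by $o(1)$, because the convergence is smooth off $\Sigma$. Hence $\kappa(u_i^{-1})\to m_Z$.

**The homotopy class of $u_i^{-1}$.** Off $\Sigma$, let $\beta_{p,i}:G_p\to E_p$ be the splitting that is orthogonal for $\lambda_i^*H$. The convergence in Step 4 says that, for some constants $b_{p,i}>0$ and each generator $g$ of $G_p$,
$$b_{p,i}\,\sigma_{p-1,i}\wedge u_i\beta_{p,i}(g)\to\tau_{p-1}\wedge\phi_p(g).$$
Contracting with $\sigma_{p-1,i}$ gives $b_{p,i}\,u_i\beta_{p,i}\to\phi_p$. Thus $u_i\circ\sum_pb_{p,i}\beta_{p,i}\to\mathrm{Id}$ locally uniformly on $U$.

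For large $i$, the boundary isomorphism $u_i^{-1}$ is therefore homotopic to $\sum_p\beta_{p,i}$. This map is the composite, after adding identity summands, of the isomorphisms
$$\alpha_p=(\text{inclusion},\ \beta_{p,i}):E_{p-1}\oplus G_p^{**}\to E_p.$$
Hence $\kappa(u_i^{-1})=\sum_p\kappa(\alpha_p)$.

**The algebraic multiplicity.** On the slice, the difference class of $\alpha_p$ is that of the complex
$$0\to E_{p-1}\to E_p\to G_p^{**}\to0.$$
This complex is exact off the centre. By Hartogs' theorem it is exact at $E_{p-1}$ and $E_p$ at the centre too. So it resolves the restriction of $G_p^{**}/G_p$ to the slice, and $\kappa(\alpha_p)$ is the length of that restriction by (F5). Summing over $p$ gives
$$m_Z=\operatorname{length}\big((\mathrm{Gr}^{**}/\mathrm{Gr})|_{D\times\{y\}}\big).$$

Since $m_Z>0$, it follows that $Z\subset\pi^{-1}(\operatorname{Sing}\mathrm{Gr})$. By Theorem A and (F3), the non-removable singularities of $A_\infty$ in $\mathbb C^n\setminus0$ also lie in this set. So (F4) gives $\Sigma\subset\pi^{-1}(\operatorname{Sing}\mathrm{Gr})$, and Theorem A gives the reverse inclusion. The formula in (F4) now determines $\nu$. ∎
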